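\documentclass[3p,11pt]{elsarticle}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{{\mathbf{E}}}
\newcommand{\Prob}{{\mathbf{Pr}}}
\newcommand{\G}[2]{{\mathbb G}_{#1,#2}}
\newcommand{\aut}{\mathrm{Aut}}

\title{Nearly proportional graphs by rounding along matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_k(n,p)$ be the smallest error with which a graph of order $n$ can match all expected induced $k$-vertex subgraph counts of the binomial random graph $\G np$. Naves, Pikhurko and Scott proved that $u_k(n,p)=\Theta\big(\max\{D(n,p),p(1-p)\}n^{k-2}\big)$ when $k\ge4$ is fixed and $p(1-p)n^{1/2}\to\infty$, where $D(n,p)=\min_{m\in\mathbb Z}|p\binom n2-m|$. We give a short proof of their theorem. The graph is constructed deterministically, using only linear dependence and Taylor's formula. The argument works whenever $p(1-p)=\Omega((\log n)/n)$, and it extends to uniform hypergraphs.
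\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A graph cannot spread its edges perfectly evenly. By a theorem of Erd\H{o}s and Spencer~\cite{ES}, in any graph of order $n$ the numbers of edges and non-edges inside some vertex set differ by $\Omega(n^{3/2})$. Since even distribution of edges is closely tied to small subgraph counts~\cite{CGW}, one may also ask how accurately these counts can imitate their expected values in a random graph.

Write $N(F,G)$ for the number of vertex sets of $G$ that induce a copy of $F$, and $\G np$ for the binomial random graph on $[n]:=\{1,\dots,n\}$ with edge probability $p$. Following Naves, Pikhurko and Scott~\cite{NPS}, for a graph $G$ of order $n\ge k$ we put
\[
 u_k(G,p):=\max_{v(F)=k}\big|N(F,G)-\E[N(F,\G np)]\big|,
 \qquad
 u_k(n,p):=\min_{v(G)=n}u_k(G,p).
\]
Also, let $D(n,p):=\min_{m\in\mathbb Z}|p\binom n2-m|$, the unavoidable error in the number of edges.

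Graphs with $u_3(G,p)=0$ are called \emph{$p$-proportional}. They arose in the study of limit laws for induced subgraph counts~\cite{BKR}, and infinite families were found by Janson and Kratochv\'\i l~\cite{JK}, Janson and Spencer~\cite{JS} and K\"arrman~\cite{Karrman}. Later results on attaining prescribed counts exactly in dense graphs are due to Sah, Sawhney and Zhu~\cite{SSZ} and to Schein~\cite{Schein}. For $k\ge4$ the error cannot vanish, and its order of magnitude was found in~\cite{NPS}.

Our purpose is to give a simple proof of that result, in the following stronger form.

\begin{theorem}\label{thm:main}
(a) Fix $k\ge3$. For all $n\ge k$ and $0<p<1$,
\[
 u_k(n,p)=O\Big(\max\Big\{D(n,p),\,p(1-p),\,\frac{\log n}{n}\Big\}\,n^{k-2}\Big).
\]

(b) Fix $k\ge4$. For all $n\ge k$ and $0<p<1$,
\[
 u_k(n,p)=\Omega\big(\max\{D(n,p),\,p(1-p)\}\,n^{k-2}\big).
\]
\end{theorem}

The main theorem of~\cite{NPS} consists of part~(b) and the case $p(1-p)n^{1/2}\to\infty$ of part~(a), in which the term $(\log n)/n$ is redundant.

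Most of the work in~\cite{NPS} goes into the upper bound. That proof, which builds on~\cite{JS}, expands the counts in centred subgraph statistics, samples $\G np$, and repairs three of the statistics by flipping pairs. It needs a large supply of pairs that push these statistics in each direction, and obtains it from a two-dimensional normal approximation and several moment estimates.

We start instead with weight $p$ on every pair, so that all counts are exactly right, and round the weights to $0$ or $1$. Each step changes the weights on a matching of bounded size, in a direction that has no first-order effect on any count. Such a direction exists because there are more variables than equations. Two disjoint pairs lie in at most $n^{k-4}$ sets of size $k$, so the error made in a step is $O(n^{k-4})$ times its squared length. With the right choice of signs, the squared lengths add up to at most $p(1-p)\binom n2$, and this gives the bound. No expansion, limit theorem or concentration inequality is needed.

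The ingredients of the rounding are well known. Moving in the kernel of a few linear constraints until a variable becomes integral is the method of Beck and Fiala~\cite{BF} and of B\'ar\'any and Grinberg~\cite{BG}. Choosing the sign by convexity is as in pipage rounding~\cite{AS}. Moving orthogonally to a gradient while measuring progress by the squared norm is common in algorithmic discrepancy theory (see, e.g.,~\cite{LRR,BLV}), and we control degrees by a pessimistic estimator in the sense of Raghavan~\cite{Raghavan}. Our matchings play a role similar to that of the bounded degree graph to which the flips are confined in~\cite{NPS}.

The same method applies to $r$-uniform hypergraphs, an extension asked for in~\cite{NPS}. Define $u_k^{(r)}(n,p)$ and $D_r(n,p)$ as above, with $r$-uniform hypergraphs in place of graphs and $\binom nr$ in place of~$\binom n2$.

\begin{theorem}\label{thm:hyper}
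Fix $k>r\ge2$. For all $n\ge k$ and $0<p<1$,
\[
 u_k^{(r)}(n,p)=O\Big(\max\Big\{D_r(n,p),\,p(1-p),\,\frac{\log n}{n}\Big\}\,n^{k-r}\Big).
\]
\end{theorem}

For $r\ge3$, Yu~\cite{Yu} recently proved this bound when $p(1-p)=\Omega(n^{-\alpha})$, where $\alpha=\lfloor r/2\rfloor/\big(\binom{2r-2}{r}-1\big)$, by extending the flipping argument. Yu's hypergraph works for all $k$ at once, whereas ours depends on $k$. It is also shown in~\cite{Yu} that $u_k^{(r)}(n,p)=\Omega(\max\{D_r(n,p),p(1-p)\}n^{k-r})$ for $k\ge2r$ and all $p$. Thus Theorem~\ref{thm:hyper} is tight for such $k$ whenever $p(1-p)=\Omega((\log n)/n)$.

Sections~\ref{sec:lower} and~\ref{sec:upper} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:hyper} deals with hypergraphs, and Section~\ref{sec:concluding} discusses what remains open. All implied constants depend only on $k$ (and on $r$, for hypergraphs). We write $M:=\binom n2$ throughout.

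\section{Lower bound for $k\ge4$}
\label{sec:lower}

The obstruction is the one used in~\cite{JK,NPS}: the number of edges of a fixed graph is an integer and, unlike that of $\G np$, has no variance. We detect both facts by sampling $k$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $G$ have $n$ vertices and $qM$ edges. Choose a uniformly random injection $\phi:[k]\to V(G)$, and let $G'$ be the graph on $[k]$ in which $ij$ is an edge when $\phi(i)\phi(j)\in E(G)$. For every graph $F$ on $[k]$,
\[
 \Prob[G'=F]-\Prob[\G kp=F]
 =\frac{|\aut(F)|}{k!\binom nk}\,\big(N(F,G)-\E[N(F,\G np)]\big).
\]
Hence the probabilities of any event for $G'$ and for $\G kp$ differ by at most
\[
 \delta:=2^{\binom k2}\,u_k(G,p)\Big/\binom nk .
\]
The event that $12$ is an edge gives $|q-p|\le\delta$. As $qM$ is an integer, $D(n,p)\le M\delta$.

Next, two distinct uniformly random pairs of vertices are both edges of $G$ with probability
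\[
 \frac{qM(qM-1)}{M(M-1)}=q^2-\frac{q(1-q)}{M-1}.
\]
This number is a weighted average of $\Prob[12,13\in E(G')]$ and $\Prob[12,34\in E(G')]$. It is therefore within $\delta$ of $p^2$, and so within $3\delta$ of $q^2$. Thus $q(1-q)\le3(M-1)\delta$, and
\[
 p(1-p)\le q(1-q)+|q-p|\le3M\delta.
\]
We have shown that $\max\{D(n,p),p(1-p)\}\le3M\delta=O(n^{2-k}u_k(G,p))$, as required.
\end{proof}

\section{Upper bound for $k\ge3$}
\label{sec:upper}

A \emph{weighting} is a vector $x=(x_e)\in[0,1]^M$ indexed by the pairs $e\subseteq[n]$. A pair $e$ is \emph{fractional} if $0<x_e<1$. Weightings without fractional pairs are identified with graphs. The \emph{degree} of a vertex $v$ is $\deg_x(v):=\sum_{e\ni v}x_e$.

For a $k$-vertex graph $F$, let $N_F(x)$ be the expected number of induced copies of $F$ when each pair $e$ is made an edge independently with probability $x_e$. This is a multilinear polynomial in $x$. It equals $N(F,G)$ when $x$ is a graph $G$, and $\E[N(F,\G np)]$ when all weights are $p$. We write $\partial_e$ for $\partial/\partial x_e$.

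\begin{lemma}\label{lem:second}
We have $\partial_e\partial_eN_F=0$. If $e\ne f$, then $|\partial_e\partial_fN_F(x)|\le2n^{k-|e\cup f|}$ for every weighting~$x$.
\end{lemma}

\begin{proof}
The first claim is multilinearity. For the second, write $N_F=\sum_AP_A$, where $P_A(x)$ is the probability that the $k$-set $A$ induces a copy of $F$. The derivative $\partial_e\partial_fP_A$ vanishes unless $A\supseteq e\cup f$, which holds for at most $n^{k-|e\cup f|}$ sets $A$. For these sets it is the alternating sum of the four probabilities obtained by setting $x_e,x_f\in\{0,1\}$, so it lies in $[-2,2]$.
\end{proof}

We keep track of two further functions,
\[
 Q(x):=\sum_e x_e(1-x_e)
 \qquad\text{and}\qquad
 \Psi(x):=\sum_{v\in[n]}\ \prod_{e\ni v}(1+x_e).
\]
The first is non-negative and is at most the total weight of the fractional pairs. The second bounds the degrees: since $2^t\le1+t$ for $t\in[0,1]$, every vertex $v$ satisfies
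\begin{equation}\label{eq:degree}
 \deg_x(v)\le\log_2\Psi(x).
\end{equation}

Let $s$ be three more than the number of isomorphism types of $k$-vertex graphs. The next lemma describes one rounding step and charges its error to the decrease in $Q$.

\begin{lemma}\label{lem:step}
Let $x$ be a weighting and let $T$ be a set of $s$ fractional pairs such that $|e\cup f|\ge j$ for all distinct $e,f\in T$. Then there is a weighting $y$ that agrees with $x$ outside $T$, has the same total weight and fewer fractional pairs, and satisfies
\begin{equation}\label{eq:step}
 |N_F(y)-N_F(x)|\le sn^{k-j}\big(Q(x)-Q(y)\big)
\end{equation}
for every $k$-vertex graph $F$. If $T$ is a matching, then also $\Psi(y)=\Psi(x)$.
\end{lemma}

\begin{proof}
The $s-1$ homogeneous linear equations
\[
 \sum_eh_e=0,\qquad \nabla\Psi(x)\cdot h=0,\qquad \nabla N_F(x)\cdot h=0\quad\text{for each type }F
\]
have a non-zero solution $h$ supported on $T$. Choose its sign so that $\nabla Q(x)\cdot h\le0$. Then scale it by the largest positive factor for which $y:=x+h$ is a weighting. At least one pair of $T$ stops being fractional, and the total weight is unchanged. Moreover,
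\[
 Q(x)-Q(y)=-\nabla Q(x)\cdot h+\sum_eh_e^2\ \ge\ \sum_eh_e^2.
\]
As $\nabla N_F(x)\cdot h=0$, Taylor's formula, Lemma~\ref{lem:second} and the Cauchy--Schwarz inequality give
\[
 |N_F(y)-N_F(x)|\le\frac12\sum_{e,f\in T}2n^{k-j}\,|h_e|\,|h_f|\le sn^{k-j}\sum_eh_e^2,
\]
which proves~\eqref{eq:step}. Finally, if $T$ is a matching, then each product in $\Psi$ involves at most one variable from $T$. So $\Psi$ is affine in these variables, and $\Psi(y)=\Psi(x)+\nabla\Psi(x)\cdot h=\Psi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose first that $pM$ is an integer, allowing any $p\in[0,1]$. Let $x^0$ give weight $p$ to every pair, and put
\[
 d:=2pn+\log_2n.
\]
We turn $x^0$ into a graph in three stages, each of which changes every $N_F$ by $O(dn^{k-3})$.

\medskip
\noindent\textbf{Stage 1.} Apply Lemma~\ref{lem:step} with $j=4$ for as long as there is a matching of $s$ fractional pairs, and call the result $x^1$. The bounds~\eqref{eq:step} telescope, so
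\[
 |N_F(x^1)-N_F(x^0)|\le sn^{k-4}Q(x^0)\le spn^{k-2}\le sdn^{k-3}.
\]
Since $\Psi(x^1)=\Psi(x^0)=n(1+p)^{n-1}\le2^d$, all degrees in $x^1$ are at most $d$ by~\eqref{eq:degree}. A maximal matching of fractional pairs of $x^1$ covers fewer than $2s$ vertices, and every fractional pair contains one of them. Hence the fractional pairs of $x^1$ have total weight at most $2sd$.

\medskip
\noindent\textbf{Stage 2.} Apply Lemma~\ref{lem:step} with $j=3$ for as long as there are at least $s$ fractional pairs, and call the result $x^2$. Telescoping again,
\[
 |N_F(x^2)-N_F(x^1)|\le sn^{k-3}Q(x^1)\le2s^2dn^{k-3}.
\]

\medskip
\noindent\textbf{Stage 3.} Fewer than $s$ fractional pairs remain. Their weights add up to an integer, because the total weight is still $pM$. Give that many of them weight $1$ and the others weight $0$, obtaining a graph $x^3$. The vector $h:=x^3-x^2$ satisfies $\sum_eh_e=0$ and $\sum_e|h_e|<s$. By symmetry, the derivative $\partial_eN_F(\mathbf 0)$ at the zero weighting is the same for all $e$. Thus, by the mean value theorem,
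\begin{equation}\label{eq:last}
 N_F(x^3)-N_F(x^2)=\sum_eh_e\,\partial_eN_F(z)=\sum_eh_e\big(\partial_eN_F(z)-\partial_eN_F(\mathbf 0)\big)
\end{equation}
for some $z$ on the segment from $x^2$ to $x^3$. The weighting $z$ arises from $x^1$ by redistributing weight among the fractional pairs of $x^1$, so its degrees are at most $d+2sd$. Using Lemma~\ref{lem:second} along the segment from $\mathbf 0$ to $z$, and separating the pairs $f$ that meet $e$ from the others, we get
\[
 |\partial_eN_F(z)-\partial_eN_F(\mathbf 0)|
 \le\sum_{f\ne e}2n^{k-|e\cup f|}z_f
 \le4(2s+1)dn^{k-3}+2pMn^{k-4}=O(dn^{k-3}).
\]
So the change in~\eqref{eq:last} is $O(dn^{k-3})$ too. The graph $x^3$ therefore shows that
\begin{equation}\label{eq:integer}
 u_k(n,p)=O\big(pn^{k-2}+n^{k-3}\log n\big)\qquad\text{whenever }pM\in\mathbb Z.
\end{equation}

Now let $p$ be arbitrary. Taking complements shows that $u_k(n,p)=u_k(n,1-p)$, and clearly $D(n,p)=D(n,1-p)$, so we may assume that $p\le\frac12$. Choose $q\in[0,1]$ with $qM\in\mathbb Z$ and $|q-p|=D(n,p)/M$. Each $\E[N(F,\G np)]$ is $\binom nk$ times a polynomial in $p$ that depends only on $F$. Replacing $p$ by $q$ therefore changes it by $O(n^k|q-p|)$, and so
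\[
 u_k(n,p)\le u_k(n,q)+O\big(D(n,p)\,n^{k-2}\big).
\]
Since $q\le2p(1-p)+D(n,p)$, applying~\eqref{eq:integer} to $q$ completes the proof.
\end{proof}

\section{Uniform hypergraphs}
\label{sec:hyper}

Two distinct $r$-sets can share any number of vertices from $0$ to $r-1$. Accordingly, we replace the first two stages above by $r$ stages.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Weightings are now indexed by the $r$-subsets of $[n]$. Define $N_F$, $Q$ and $s$ as before, for $r$-uniform hypergraphs $F$ on $k$ vertices, and put
\[
 \deg_x(S):=\sum_{e\supseteq S}x_e,\qquad
 \Psi(x):=\sum_{|S|=r-1}\ \prod_{e\supseteq S}(1+x_e),\qquad
 d:=2pn+(r-1)\log_2n.
\]
Lemmas~\ref{lem:second} and~\ref{lem:step} hold with the same proofs, and $\Psi$ is preserved whenever no two members of $T$ share $r-1$ vertices. As at the end of Section~\ref{sec:upper}, we may take $p\le\frac12$ and then make $p\binom nr$ an integer at a cost of $O(D_r(n,p)n^{k-r})$. So it is enough to prove that $u_k^{(r)}(n,p)=O(dn^{k-r-1})$ when $p\binom nr\in\mathbb Z$.

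Start from the constant weighting $x^0$ with value $p$. For $i=0,\dots,r-1$, obtain $x^{i+1}$ from $x^i$ by applying Lemma~\ref{lem:step} with $j=2r-i$ for as long as there are $s$ fractional sets, any two of which share at most $i$ vertices. Each $z\in\{x^0,\dots,x^{r-1}\}$ satisfies $\Psi(z)=\Psi(x^0)\le2^d$, so all $(r-1)$-sets have degree at most $d$ in $z$. Summing over the $(r-1)$-sets that contain a given set $S$, we obtain
\begin{equation}\label{eq:codegree}
 \deg_z(S)=O\big(dn^{r-1-|S|}\big)\qquad\text{for }0\le|S|\le r-1.
\end{equation}

We claim that, for $0\le i\le r-1$, the fractional sets of $x^i$ have total weight $O(dn^{r-1-i})$. For $i=0$ this is~\eqref{eq:codegree} with $S=\emptyset$. For $i\ge1$, take a maximal family of fractional sets of $x^i$, any two of which share at most $i-1$ vertices. It has fewer than $s$ members, and every fractional set contains an $i$-subset of one of them. The claim follows by applying~\eqref{eq:codegree} to these at most $s\binom ri$ subsets. By~\eqref{eq:step}, we now have
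\[
 |N_F(x^{i+1})-N_F(x^i)|\le sn^{k-2r+i}Q(x^i)=O(dn^{k-r-1}).
\]

Finally, $x^r$ has fewer than $s$ fractional sets, which we round as in Stage~3. After $x^{r-1}$ we have only redistributed weight $O(d)$, so~\eqref{eq:codegree} holds at every point $z$ of this last segment. Grouping the sets $f\ne e$ by their intersection $S$ with $e$, Lemma~\ref{lem:second} gives
\[
 |\partial_eN_F(z)-\partial_eN_F(\mathbf 0)|
 \le\sum_{S\subsetneq e}2n^{k-2r+|S|}\deg_z(S)=O(dn^{k-r-1}).
\]
By the identity in~\eqref{eq:last}, the last rounding also changes each $N_F$ by $O(dn^{k-r-1})$.
\end{proof}

\section{Concluding remarks and open questions}
\label{sec:concluding}

The term $(\log n)/n$ in Theorem~\ref{thm:main}(a) cannot be replaced by any function that is $o(1/n)$. To see this, let $pM=\lfloor\sqrt n/2\rfloor$, so that $D(n,p)=0$ and $p=\Theta(n^{-3/2})$. The expected number of induced two-edge paths in $\G np$ is $3\binom n3p^2(1-p)=\frac12+o(1)$, so every graph misses it by at least $\frac12-o(1)$. The number of such paths, multiplied by $\binom{n-3}{k-3}$, is a fixed linear combination of the induced $k$-vertex counts. Hence $u_k(n,p)=\Omega(n^{k-3})$ for every fixed $k\ge3$.

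We do not know whether $(\log n)/n$ can be replaced by $1/n$. The logarithm enters the proof only through the bound on the maximum degree at the end of Stage~1.

\end{document}
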